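\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\title{Transversal ratios of simplicial polytopes and spheres\\ via linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof that for every $d\geq 4$ there are simplicial
$d$-polytopes whose transversal ratios converge to $1$. This contains the lower bounds of
Novik and Zheng on the transversal ratios of polytopes and spheres. For $d\geq 5$ the
result was obtained by Dobbins and Lee from the density Hales--Jewett theorem; our
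argument uses a union bound instead. For $d=4$ it confirms their conjecture. The previous
records in that case were $1/2$ for polytopes and $4/7$ for spheres.
\end{abstract}

\section{Introduction}

The purpose of this note is to determine, by one short argument that works in all
dimensions $d\geq 4$, what proportion of the vertices of a simplicial $d$-polytope may be
needed to meet all of its facets.

Let $\Delta$ be a pure simplicial complex with $n$ vertices. A set of vertices that meets
every facet is a \emph{transversal} of $\Delta$. We write $T(\Delta)$ for the smallest size
of a transversal and call $\tau(\Delta)=T(\Delta)/n$ the \emph{transversal ratio}. Let
$\tau^P_d(n)$ be the largest transversal ratio of the boundary complex of a simplicial
$d$-polytope with $n$ vertices, let $\tau^S_d(n)$ be the corresponding maximum over
simplicial $(d-1)$-spheres, and set
\[
\tau^P_d=\limsup_{n\to\infty}\tau^P_d(n),\qquad
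\tau^S_d=\limsup_{n\to\infty}\tau^S_d(n).
\]
Since polytope boundaries are spheres, $\tau^P_d\leq\tau^S_d\leq 1$.

For $d=2,3$ both numbers equal $1/2$, and cyclic polytopes give $\tau^P_{2k}\geq 1/2$; see
\cite{BDL,HPT}. Improving on \cite{BDL,NZ-neighborly}, Novik and Zheng \cite{NZ} proved
that
\begin{equation}\label{eq:NZ}
\tau^P_{2k+1}\geq \frac25\quad (k\geq 2),\qquad
\tau^S_4\geq\frac47,\qquad \tau^S_5\geq\frac12,\qquad \tau^S_6\geq\frac6{11}.
\end{equation}
The first bound comes from a family of sewn polytopes, and the other three from separate
retriangulations of polytopal spheres. Dobbins and Lee \cite{DL} then showed that
$\tau^P_d=1$ for $d\geq 5$. They realize the combinatorial lines of $[d]^m$ as facets by
means of conics and the Veronese map, and they apply the density Hales--Jewett theorem
\cite{FK}. Their method does not reach the bound on $\tau^S_4$ in \eqref{eq:NZ}, and they
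state $\tau^P_4=\tau^S_4=1$ as a conjecture.

We prove the following.
\begin{enumerate}
\item $\tau^P_d=\tau^S_d=1$ for all $d\geq 4$; see Theorem \ref{thm:main}. In particular,
all the inequalities in \eqref{eq:NZ} hold, and polytopes witness each of them.
\item For fixed $d\geq 4$, we have
$\tau^P_d(n)\geq 1-O\big((\log\log n/\log n)^{1/(d+2)}\big)$; see Corollary \ref{cor:rate}.
\end{enumerate}

The proof adapts two known ideas. The first is due to Scarf \cite{Scarf}: a list of $d$
linear orders on a finite set determines a complex that lies in the boundary of a
$d$-polytope (see also \cite[Section 4]{BPS}). The second is due to Chen, Pach, Szegedy,
and Tardos \cite{CPST}, who studied axis-parallel rectangles in a random planar point set
by revealing one coordinate digit by digit and taking a union bound over all large subsets.
Our version of this argument is modeled on the one of Pach and Tardos
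\cite[Lemma 3.1]{PT}. The same paper passes from rectangles to orthants and half-spaces in
$\R^4$, and the link between rectangles and four linear orders also appears in
\cite[Section 6]{GI}. What we add is a rule for assigning the digits that turns the
selected $d$-sets into \emph{facets} in dimension exactly $d$. None of these earlier
results is assumed: everything needed is proved below.

Section 2 explains how linear orders give rise to facets. Section 3 constructs the orders
and proves the theorem; it ends with some consequences. Section 4 lists two open problems.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and refer to \cite{Ziegler} for background on polytopes. A
facet of a simplicial polytope is identified with its set of vertices. The following notion
is a variant of Scarf's primitive sets.

\begin{definition}\label{def:primitive}
Let $<_1,\dots,<_d$ be linear orders on $[n]$. A $d$-element set $F\subseteq[n]$ is
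\emph{primitive} if its elements can be listed as $v_1,\dots,v_d$ so that
\begin{enumerate}
\item[(a)] for each $j$, the largest element of $F$ with respect to $<_j$ is $v_j$;
\item[(b)] if $u\in[n]$ satisfies $u\leq_j v_j$ for all $j$, then $u\in F$.
\end{enumerate}
\end{definition}

\begin{lemma}[cf.~\cite{BPS,Scarf}]\label{lem:scarf}
Let $n>d$, and let $<_1,\dots,<_d$ be linear orders on $[n]$, two of which are opposite to
each other. Then there is a simplicial $d$-polytope with $n$ vertices, labeled by $[n]$, in
which every primitive set is a facet.
\end{lemma}

\begin{proof}
Let $\rho_j(v)\in[n]$ be the position of $v$ in the order $<_j$, counted from the smallest
element. For $t>1$, put
\[
p(v)=\big(t^{\rho_1(v)},\dots,t^{\rho_d(v)}\big)\in\R^d .
\]
In the two coordinates given by the opposite orders, these points project to $n$ distinct
points on one branch of the hyperbola $xy=t^{n+1}$. Hence each $p(v)$ is a vertex of their
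convex hull.

Fix a primitive set $F=\{v_1,\dots,v_d\}$. Divide the $j$-th coordinate by
$t^{\rho_j(v_j)}$, for each $j$, and let $q(v)$ be the image of $p(v)$ under this
invertible linear map. By (a), $q(v_i)$ tends to the $i$-th standard basis vector as
$t\to\infty$. So for large $t$ the vectors $q(v_1),\dots,q(v_d)$ are linearly independent,
and their affine hull is a hyperplane $c\cdot x=1$ with $c\to(1,\dots,1)$. If $u\notin F$,
then all coordinates of $q(u)$ are positive, and by (b) one of them is at least $t$. Thus
$c\cdot q(u)\geq t/2>1$ for large $t$.

We can therefore fix $t$ so that, for every primitive set $F$, the points $p(v)$ with
$v\in F$ span a hyperplane that has all the other points strictly on one side. This
property and the property of being a vertex both survive small perturbations. Perturb the
points into general position and take their convex hull.
\end{proof}

\section{Transversal ratios of polytopes and spheres}

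Throughout this section, $b>d\geq 4$ are integers, $L=b^{d+2}$, and $n$ is a positive
multiple of $b^L$. We choose a family of $d$-subsets of $[n]$ at random, and then show that
its members are primitive and that no small set meets all of them.

\begin{definition}\label{def:process}
Each $v\in[n]$ receives a word $w(v)$ of length $L$ over the alphabet $[b]$, one letter per
round. In round $r=1,\dots,L$, a \emph{class} consists of all the elements that share given
first $r-1$ letters; in round $1$ the only class is $[n]$. The round has three steps.
\begin{enumerate}
\item List each class in increasing order, and cut the list into \emph{blocks} of $b$
consecutive entries.
\item Independently in each block $B$, choose a uniformly random $d$-subset $F_B$. We call
it a \emph{chosen set}.
\item Give the elements of $F_B$, in increasing order, the letters $2,1,4,5,\dots,d,3$.
(For $d=4$ this reads $2,1,4,3$.) Give the other elements of $B$, in increasing order, the
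letters $d+1,\dots,b$.
\end{enumerate}
\end{definition}

Every block uses each letter once. By induction, the classes in round $r$ have size
$n/b^{r-1}$, which is divisible by $b$. Hence the process is well defined, and each round
partitions $[n]$ into $n/b$ blocks.

Once all rounds are complete, define $d$ linear orders on $[n]$ as follows. Words are
compared lexicographically, and ties between equal words are broken arbitrarily.
\begin{itemize}
\item $u<_1v$ if $w(u)>w(v)$.
\item $u<_2v$ if $u>v$, while $u<_3v$ if $u<v$.
\item For $4\leq j\leq d$, $u<_jv$ if $w(u)<w(v)$ after the letters $j$ and $d$ are
interchanged throughout both words. (For $j=d$, nothing is interchanged.)
\end{itemize}
It may help to draw $v$ as the point $(v,w(v))$ of the plane. A chosen set is then exactly
the set of points in an axis-parallel rectangle, and the letters $1,2,3,d$ mark its points
on the bottom, left, right, and top sides. These four points must be distinct, and this is
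why we need $d\geq4$.

\begin{lemma}\label{lem:primitive}
For every outcome of the process, all chosen sets are primitive.
\end{lemma}

\begin{proof}
Let $F_B$ be chosen in round $r$, and let $v_j\in F_B$ be the element that receives the
letter $j$ in that round. The words $w(v_1),\dots,w(v_d)$ agree in their first $r-1$
letters, and their $r$-th letters are $1,\dots,d$. This gives condition (a) of Definition
\ref{def:primitive} for $j=1$ and for $4\leq j\leq d$. For $j=2,3$ it holds because
$v_2=\min F_B$ and $v_3=\max F_B$.

For (b), suppose that $u\leq_jv_j$ for all $j$. Taking $j=1$ and $j=d$ gives
$w(v_1)\leq w(u)\leq w(v_d)$. So $u$ lies in the class from which $B$ was cut, and its
$r$-th letter is at most $d$. Taking $j=2$ and $j=3$ gives $v_2\leq u\leq v_3$. As $B$
consists of consecutive elements of its class, $u\in B$. The elements of $B$ whose $r$-th
letter is at most $d$ are those of $F_B$, so $u\in F_B$.
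\end{proof}

\begin{lemma}\label{lem:dense}
For some outcome of the process, every $I\subseteq[n]$ with $|I|\geq dn/b$ contains a
chosen set.
\end{lemma}

\begin{proof}
Fix such a set $I$ and a round, and condition on all earlier rounds. This determines the
blocks of the round. If $g$ of them contain at least $d$ elements of $I$, then
\[
\frac{dn}{b}\leq|I|\leq gb+(d-1)\frac nb,\qquad\text{so}\qquad g\geq \frac{n}{b^2}.
\]
Independently in each of these $g$ blocks, $F_B\subseteq I$ with probability at least
$1/\binom bd\geq b^{-d}$. Hence the conditional probability that $I$ contains no set chosen
in this round is at most
\[
\big(1-b^{-d}\big)^{n/b^2}\leq e^{-n/b^{d+2}}=e^{-n/L}.
\]
Multiplying over the $L$ rounds, we find that $I$ contains no chosen set with probability
at most $e^{-n}$. There are at most $2^n$ sets $I$, and $2^ne^{-n}<1$.
\end{proof}

The theorem follows by putting the three lemmas together.

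\begin{theorem}\label{thm:main}
Let $b>d\geq4$ be integers, and let $n$ be a positive multiple of $b^{b^{d+2}}$. Then there
is a simplicial $d$-polytope $P$ with $n$ vertices and $\tau(\partial P)>1-d/b$.
Consequently, $\tau^P_d=\tau^S_d=1$ for all $d\geq 4$.
\end{theorem}

\begin{proof}
Take the outcome given by Lemma \ref{lem:dense}. The orders $<_2$ and $<_3$ are opposite,
so by Lemmas \ref{lem:scarf} and \ref{lem:primitive} there is a simplicial $d$-polytope $P$
on $[n]$ in which every chosen set is a facet. The complement of a transversal of
$\partial P$ contains no facet, so it has fewer than $dn/b$ elements. This proves the first
assertion. It follows that $\tau^P_d\geq 1-d/b$ for every $b>d$, which gives the second.
\end{proof}

Theorem \ref{thm:main} implies \eqref{eq:NZ}, the main theorem of \cite{DL}, and the
conjecture made there for $d=4$. It also settles the three problems displayed in
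\cite[Section 6]{NZ}, since both $(\tau^P_d)_{d\geq2}$ and $(\tau^S_d)_{d\geq2}$ are the
sequence $\frac12,\frac12,1,1,1,\dots$. We next record the rate of convergence that the
proof gives.

\begin{corollary}\label{cor:rate}
For fixed $d\geq4$ and $n\to\infty$,
\[
\tau^S_d(n)\geq\tau^P_d(n)\geq
1-O\bigg(\Big(\frac{\log\log n}{\log n}\Big)^{1/(d+2)}\bigg).
\]
\end{corollary}

\begin{proof}
Here $n$ is any large integer. Let $b$ be the largest integer with $b^{L+1}\leq n$, where
$L=b^{d+2}$; then $b=\Theta\big((\log n/\log\log n)^{1/(d+2)}\big)$. The largest multiple
$n'\leq n$ of $b^L$ satisfies $n'\geq(1-1/b)n$. Apply Theorem \ref{thm:main} to $n'$, and
then stack $n-n'$ new vertices on facets, one at a time. Stacking a vertex $z$ on a facet
$F$ does not decrease $T$: a transversal of the new polytope becomes a transversal of the
old one when $z$, if it is present, is replaced by a vertex of $F$. Hence
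$\tau^P_d(n)\geq(1-d/b)(1-1/b)\geq 1-(d+1)/b$.
\end{proof}

We end the section with two remarks.

\begin{remark}
If the vertices of the polytope in Theorem \ref{thm:main} are colored so that no facet is
monochromatic, then each color is used fewer than $dn/b$ times. So more than $b/d$ colors
are needed. Deleting one facet saves at most one color, and a Schlegel diagram embeds the
remaining facets linearly in $\R^{d-1}$. In particular, the $4$-uniform hypergraphs that
embed linearly in $\R^3$ have unbounded weak chromatic number. This is the case of a
question of Lee and Nevo \cite{LN} that was left open in \cite{DL}.
\end{remark}

\begin{remark}
Novik and Zheng also bound $T(\Delta)$ from above by $n+1-\frac1e nm^{-1/d}$, where
$\Delta$ is a pure $(d-1)$-dimensional complex with $m$ facets and a large number $n$ of
vertices \cite[Theorem 3.1]{NZ}. The standard first moment argument gives this as well. For
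$k=\lceil nm^{-1/d}\rceil-1$, a random $k$-set of vertices contains on average at most
$m(k/n)^d<1$ facets. So some $k$-set contains none, and
$T(\Delta)\leq n-k\leq n+1-nm^{-1/d}$.
\end{remark}

\section{Open problems}

The limits are now known, but the rate at which they are approached, which is asked for in
\cite{DL}, is not. The coloring results of \cite{BDL} give
$1-\tau^S_d(n)=\Omega\big(n^{-(\lfloor d/2\rfloor-1)/(d-1)}\big)$, and this is far from
Corollary \ref{cor:rate}.

\begin{problem}
Let $d\geq 4$. Is there an $\varepsilon>0$ such that
$1-\tau^P_d(n)=O(n^{-\varepsilon})$? Is this true at least for $\tau^S_d(n)$?
\end{problem}

The examples in \cite{NZ} come with explicit lists of facets, whereas ours are random and
very large. This suggests

\begin{problem}
Describe an explicit family of simplicial $4$-polytopes whose transversal ratios converge
to $1$.
\end{problem}

\end{document}
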